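\documentclass[10pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbf{R}}
\newcommand{\tp}{^{\mathrm{T}}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\EE}{\mathscr{E}}
\newcommand{\TL}{T_{\mathrm{L}}}
\newcommand{\TS}{T_{\mathrm{S}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\inte}{int}
\allowdisplaybreaks

\begin{document}

\title{The Minimum Settling Time in Semi-Global Exact Prescribed-Time Stabilization by Bounded Linear Time-Varying Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Xie and Zhou proved that saturated linear time-varying feedback stabilizes a controllable linear system without poles in the open right half-plane, from any bounded set $\Omega$, in any sufficiently large prescribed time. We determine how small this time can be. For every controllable system with $n$ states and $m$ inputs, a linear time-varying controller of order $m$ achieves every settling time above the open-loop minimum time $T^*(\Omega)$. The order cannot be lowered in general. In particular, for a single input, static linear feedback has this property for all $\Omega$ if and only if $n\le2$. In every dimension, a static linear feedback obtained from one convex program achieves every time above $T^*(\sqrt n\,\Omega)$ without saturating. Among non-saturating linear controllers, this design is optimal on ellipsoids and the factor $\sqrt n$ is asymptotically sharp. Finally, static linear feedback is asymptotically time optimal on large balls when the Jordan blocks on the imaginary axis have equal size, and can fail to be so otherwise.
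\end{abstract}

\section{Introduction}

Prescribed-time control brings the state of a system to the origin at an instant chosen by the designer, usually by a gain that grows without bound as this instant approaches \cite{song}. If the actuators saturate, the instant cannot be chosen freely, because large initial states need long times. Zhou \cite{zhou} used a parametric Lyapunov equation (PLE) to obtain semi-global prescribed-time stabilization by bounded linear time-varying feedback when all poles are on the imaginary axis. Xie and Zhou \cite{xz} recently admitted stable poles by nesting two PLEs. Their theorem is the closest earlier result. It gives a sufficient bound on the settling time and leaves the minimum feasible time undetermined.

More is known for nonlinear feedback, with an arrival time that depends on the initial state. Bounded finite-time feedback can be built from weighted Gramians \cite{korobov} or from optimal control \cite{wcm}. Ovseevich \cite{ovs} obtained, locally, a time of the same order as the minimum. Fedorov and Ovseevich \cite{fo} obtained asymptotic time optimality for nonresonant oscillators, and Ancona and Bressan \cite{ab} reached a neighborhood of the origin in nearly minimum time. The last two designs are discontinuous. For saturated linear feedback with constant gains, the dimension is known to matter. Planar anti-stable systems can be stabilized on any compact subset of the null controllable region \cite{hlq}, whereas the triple integrator cannot be stabilized globally \cite{fuller,sy}.

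In this paper we ask whether \emph{linear} time-varying feedback achieves every settling time above the minimum time $T^*(\Omega)$ of open-loop control. The answer is yes if the controller has one state per input, and also for static feedback when $n\le2$ (Theorem~\ref{th3}). For static feedback the answer is no for every single-input system with $n\ge3$, and $m-1$ controller states do not suffice in general (Theorem~\ref{th4}). These results assume only controllability.

We also improve the theorem of \cite{xz} within its own class of static linear feedback. We replace the nested PLEs by one weighted Gramian equation. The resulting feedback covers every pair $(\Omega,T)$ covered in \cite{xz}, as well as every $T>T^*(\sqrt n\,\Omega)$, and its threshold on ellipsoids is the best possible without saturation (Theorem~\ref{th2}). On large balls, static feedback is asymptotically time optimal under a condition on the Jordan blocks that cannot be dropped (Theorem~\ref{th5}). For the example of \cite{xz}, the certified time on the unit ball falls from $63.74$ to $13.15$.

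\textbf{Notation:} $\|\cdot\|$ is the Euclidean norm, $\|\cdot\|_{\mathrm F}$ is the Frobenius norm, and $\Omega_D=\{x:\|x\|\le D\}$. For nonsingular $R$, $\EE(R)=\{Ry:\|y\|\le1\}$. The saturation $\sigma$ clips each component to $[-1,1]$, and a measurable control is \emph{admissible} if it takes values in $[-1,1]^m$. The columns $b_1,\dots,b_m$ of $B$ are assumed nonzero, and $\sum_i$ runs over them.

\section{Problem Formulation and Preliminaries}

\subsection{Problem Formulation}

Throughout the paper, the system
\begin{equation}\label{sys}
\dot x=Ax+Bu,\qquad u=\sigma(U),\qquad x\in\R^n,\ U\in\R^m,
\end{equation}
has a controllable pair $(A,B)$. The following notion and problem are taken from \cite{xz}.

\begin{definition}
A system on $[0,T)$ is exactly $T$-finite-time stable (exact $T$-FTS) on $\Omega$ if the origin is Lyapunov stable, the solutions starting in $\Omega$ tend to zero as $t\uparrow T$, and no nonzero solution vanishes before $T$.
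\end{definition}

\begin{problem}\label{prob}
Given a bounded set $\Omega\subset\R^n$ and $T>0$, find a feedback $U$ that makes \eqref{sys} exact $T$-FTS on $\Omega$.
\end{problem}

In \cite{xz} the feedback is static, $U=U(t,x)$. We also consider \emph{linear controllers of order $d$},
\begin{equation}\label{ctrl}
U=K_1(t)x+K_2(t)\xi,\qquad \dot\xi=F_1(t)x+F_2(t)\xi,\qquad \xi(0)=0\in\R^d,
\end{equation}
with piecewise continuous coefficients on $[0,T)$. For these we require that the system with state $(x,\xi)$ be exact $T$-FTS on $\Omega\times\{0\}$, and that $x(t)\neq0$ on $[0,T)$ when $x(0)\in\Omega\setminus\{0\}$. Order $0$ is \emph{static linear feedback}.

Fix any integer $\nu\ge1$. All our solutions satisfy, for $x(0)\in\Omega$, $t\in[0,T)$ and some constants $\alpha_j>0$,
\begin{equation}\label{est}
\begin{gathered}
\alpha_1(T-t)^{\nu+2n-1}\|x(0)\|\le\|x(t)\|\le\alpha_2(T-t)^{\nu+1}\|x(0)\|,\\
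\|u(t)\|\le\alpha_3(T-t)^{\nu}\|x(0)\|.
\end{gathered}
\end{equation}
These estimates have the same form as those in \cite[Theorem 2]{xz}.

\subsection{The Minimum Time and an Assumption}

Put $v_i(t)=e^{-At}b_i$ and $z=e^{-At}x$, so that $\dot z=\sum_iv_iu_i$. The states that admissible controls can steer to zero in time $T$ form the symmetric convex compact set $\CC(T)$, with support function $h_T$:
\[
\CC(T)=\Big\{\sum_i\int_0^Tv_iu_i\dd s:\ u\text{ admissible}\Big\},\qquad h_T(c)=\sum_i\int_0^T|c\tp v_i|\dd s .
\]
By controllability and analyticity, $h_T(c)$ is strictly increasing in $T$ for $c\ne0$. Hence $\CC(T')\subset\inte\CC(T)$ for $0\le T'<T$. Define
\[
T^*(\Omega)=\inf\{T>0:\ \Omega\subset\CC(T)\}.
\]
No controller of any kind solves Problem~\ref{prob} if $T<T^*(\Omega)$. The time $T^*(\Omega)$ is finite for every bounded $\Omega$ if and only if the following holds \cite{sb}.

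\begin{assumption}\label{ass}
$A$ has no eigenvalue with positive real part.
\end{assumption}

Under Assumption~\ref{ass}, our results are therefore semi-global. It is a hypothesis only in Theorem~\ref{th5}.

\subsection{Existing Solution}

Under Assumption~\ref{ass}, \cite{xz} constructs matrices $P(\gamma)>0$ with $\tr(B\tp PB)=2n\gamma$, and a constant $\delta_{\mathrm c}>0$. It proves that $U=-(\frac12+\eta)B\tp P\big(\frac{T\gamma_0}{T-t}\big)x$, with $\eta\ge0$, solves Problem~\ref{prob} if
\begin{equation}\label{old}
\Omega\subset\{x:\ 2n\gamma_0x\tp P(\gamma_0)x\le4\},\qquad T>\frac{2n+\delta_{\mathrm c}}{2n\gamma_0}.
\end{equation}
For $\eta=0$, the feedback does not saturate on trajectories from this ellipsoid. A refined schedule lowers the bound to a number $T_f(\gamma_0)\ge1/\gamma_0$. For $\Omega=\Omega_D$, the trace identity and the inclusion in \eqref{old} give $(2n\gamma_0D)^2\le4\|B\|_{\mathrm F}^2$. Both versions thus require
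\begin{equation}\label{oldlow}
T>nD/\|B\|_{\mathrm F}.
\end{equation}
This holds even if $A$ is Hurwitz, in which case $T^*(\Omega_D)=O(\ln D)$ as $D\to\infty$.

\section{Main Results}

\subsection{Weighted Gramian-Based Approach}

Fix $T>0$ and let $\theta(s)=(T-s)^\nu$. For $\Lambda\in\R^{n\times p}$ and $t<T$, define
\begin{gather*}
w_i(s,\Lambda)=\frac{\theta(s)}{\sqrt{1+\theta(s)^2\|\Lambda\tp v_i(s)\|^2}},\qquad
W(t,\Lambda)=\sum_i\int_t^Tw_i(s,\Lambda)v_iv_i\tp\dd s,\\
J_{t,T}(\Lambda)=\sum_i\int_t^T\|\Lambda\tp v_i(s)\|\dd s .
\end{gather*}
The weights are chosen so that
\begin{equation}\label{wb}
w_i(s,\Lambda)\|\Lambda\tp v_i(s)\|<1 .
\end{equation}

\begin{theorem}\label{th1}
Let $R\in\R^{n\times p}$ and consider the equation
\begin{equation}\label{wge}
W(t,\Lambda)\Lambda=R.
\end{equation}
\begin{enumerate}
\item It has a solution if and only if $\tr(M\tp R)<J_{t,T}(M)$ for all $M\neq0$.
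\item The solution is unique and minimizes a smooth strictly convex function. It is defined on an open set of pairs $(t,R)$, on which it is smooth, and it is odd in $R$.
\item For each $\Lambda$ there are $a,a'>0$ such that $a(T-t)^{\nu+2n-1}I\le W(t,\Lambda)\le a'(T-t)^{\nu+1}I$ on $[0,T)$.
\end{enumerate}
\end{theorem}

The proof is in Appendix A. We use $p=n$ for linear feedback and $p=1$ for nonlinear feedback.

\subsection{Solution to Problem \ref{prob} without Saturation}

For a nonsingular $R\in\R^{n\times n}$, let
\[
\TL(R)=\inf\{T>0:\ \tr(M\tp R)\le J_{0,T}(M)\ \text{ for all }M\in\R^{n\times n}\}.
\]

\begin{theorem}\label{th2}
The following statements hold.
\begin{enumerate}
\item Let $\Omega\subset\EE(R)$ and $T>\TL(R)$, and let $\Lambda$ solve $W(0,\Lambda)\Lambda=R$. The static linear feedback
\begin{equation}\label{fb}
U_i=-w_i(t,\Lambda)\,v_i(t)\tp W(t,\Lambda)^{-1}e^{-At}x
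\end{equation}
solves Problem~\ref{prob}, satisfies \eqref{est}, and never saturates if $x(0)\in\EE(R)$.
\item If $\EE(R)$ is steered to zero at time $T$ by admissible controls that depend linearly on $x(0)$, then $T\ge\TL(R)$. This applies to every non-saturating linear controller, of any order.
\item If $T>T^*(\sqrt n\,\Omega)$, there is an $R$ with $\Omega\subset\EE(R)$ and $T>\TL(R)$.
\item For $n=4,16,64,\dots$, there are a system satisfying Assumption~\ref{ass} and a set $\Omega$, with $T^*(\rho\Omega)=\rho$ for all $\rho>0$, for which every non-saturating linear controller needs $T\ge\frac{n}{n+2}\sqrt n$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Item 1.} For $M\ne0$, $J_{0,T}(M)$ is strictly increasing in $T$, so $\Lambda$ exists by Theorem~\ref{th1}. Let $x(0)=Ry$ with $\|y\|\le1$, and put $z(t)=W(t,\Lambda)\Lambda y$. Then $z(0)=x(0)$. Along this curve, \eqref{fb} equals $U_i=-w_iv_i\tp\Lambda y$, so $\dot z=\sum_iv_iU_i$, and $|U_i|<1$ by \eqref{wb}. Hence $e^{At}z(t)$ is the closed-loop solution. Since $\Lambda$ is nonsingular and $w_i\le\theta$, Item 3 of Theorem~\ref{th1} gives \eqref{est} on $\EE(R)$. This implies stability and convergence. No nonzero solution vanishes before $T$, by uniqueness of solutions.

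\emph{Item 2.} Write $u_i(t)=f_i(t)\tp y$ for $x(0)=Ry$. Then $\|f_i\|\le1$ and $R=-\sum_i\int_0^Tv_if_i\tp\dd s$. Therefore $\tr(M\tp R)\le J_{0,T}(M)$ for all $M$.

\emph{Item 3.} We use the determinant argument of Lewis \cite{lewis}. Choose $0<T'<T$ with $\sqrt n\,\Omega\subset\CC(T')$, and write $J=J_{0,T'}$, which is a norm. Let $\Lambda_0$ maximize the determinant on $\{J\le n\}$. Then $\Lambda_0$ is nonsingular, $J(\Lambda_0)=n$, and
\[
\nabla J(\Lambda_0)=W_0\Lambda_0,\qquad W_0=\sum_i\int_0^{T'}\frac{v_iv_i\tp}{\|\Lambda_0\tp v_i\|}\dd s .
\]
Put $R=(\Lambda_0\tp)^{-1}$. The Lagrange condition reads $W_0\Lambda_0=\mu R$, and $\tr(\Lambda_0\tp W_0\Lambda_0)=J(\Lambda_0)=n$ gives $\mu=1$. Thus $R$ is a gradient of the norm $J$, so $\tr(M\tp R)\le J(M)$ for all $M$, and $\TL(R)\le T'$. Moreover $W_0=RR\tp$, and the Cauchy--Schwarz inequality gives
\[
h_{T'}(c)\le J(\Lambda_0)^{1/2}(c\tp W_0c)^{1/2}=\sqrt n\,\|R\tp c\|.
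\]
Hence $\CC(T')\subset\sqrt n\,\EE(R)$, and so $\Omega\subset\EE(R)$.

\emph{Item 4.} For these $n$ there are $L=n/2+1$ orthonormal bases of $\R^n$ such that vectors from different bases have inner product $\pm n^{-1/2}$ \cite{ccks}. Take their $Ln$ vectors as the $b_i$, and let $A=0$ and $\Omega=\CC(1)$. Then $\CC(T)=T\Omega$. With $\sign0=0$, the set $\Omega$ contains
\[
\sum_j\sign(b_i\tp b_j)\,b_j=\big(1+(L-1)\sqrt n\big)b_i .
\]
If admissible controls $u_i=f_i(t)\tp x(0)$ steer $\Omega$ to zero at time $T$, then $|f_i\tp b_i|\le1/((L-1)\sqrt n)$ and $I=-\sum_i\int_0^Tb_if_i\tp\dd s$. Taking traces gives $T\ge(1-1/L)\sqrt n$.
\end{proof}

\begin{remark}
Apply Item 2 to the feedback of \cite{xz} with $\eta=0$. It follows that $\TL$ for the ellipsoid in \eqref{old} is at most the bound in \eqref{old}, and at most $T_f(\gamma_0)$. Thus Item 1 covers every pair $(\Omega,T)$ certified in \cite{xz}.
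\end{remark}

The feedback \eqref{fb} is also the last stage of all our other designs.

\begin{lemma}\label{term}
Consider on $[0,T_1]$ either a controller \eqref{ctrl} with bounded coefficients, or a static feedback that is uniformly Lipschitz in $x$ and vanishes at $x=0$. Suppose that it steers $\Omega$ into $\Omega'$ at time $T_1$, and that $\|x(t)\|\ge a\|x(0)\|$ on $[0,T_1]$ for $x(0)\in\Omega$ and some $a>0$. Then, for every $T>T_1+T^*(\sqrt n\,\Omega')$, it has a linear continuation of the same order that solves Problem~\ref{prob} and satisfies \eqref{est}. For static feedback, the lower bound on $\|x(t)\|$ is automatic.
\end{lemma}

\begin{proof}
On $[T_1,T)$ use the time-shifted feedback of Theorem~\ref{th2} for $\Omega'$, together with $\dot\xi=-\xi/(T-t)$. On $[0,T_1]$ the closed loop is globally Lipschitz and has the origin as an equilibrium. By Gronwall's inequality, the norm of its state stays between two positive multiples of the initial norm. The claims follow.
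\end{proof}

\subsection{Solution to Problem \ref{prob} for Every $T>T^*(\Omega)$}

\begin{theorem}\label{th3}
Let $\Omega$ be bounded and $T>T^*(\Omega)$. Then Problem~\ref{prob} has a solution satisfying \eqref{est} in each of the following classes:
\begin{enumerate}
\item static nonlinear feedback that is smooth in $x$, and linear on a final time interval;
\item linear controllers of order $m$;
\item static linear feedback, provided that $n\le2$.
\end{enumerate}
\end{theorem}

Item 1 is a smooth variant of the classical dual description of constrained minimum-effort control. In Item 2, a linear controller evaluates this nonlinear law by means of the saturation of the plant. We need the following version of the standard approximation by sigmoidal ridge functions \cite{pinkus}.

\begin{lemma}\label{ridge}
Let $f:\R^n\to\R^m$ be smooth and odd, and let $D,\varepsilon>0$. There are finitely many $a_j\in\R^m$ and $g_j\in\R^n$ such that $\|f(x)-\sum_ja_j\sigma(g_j\tp x)\|\le\varepsilon\|x\|$ on $\Omega_D$.
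\end{lemma}

\begin{proof}
Approximate $f$ in $C^1(\Omega_D)$ by a polynomial and take its odd part. The error can be made at most $\varepsilon\|x\|/2$. By polarization, this odd polynomial is a finite sum of terms $a(g\tp x)^k$ with $k$ odd. On a symmetric interval, the piecewise linear interpolant of $s^k$ at the nodes $0,\pm s_1,\pm s_2,\dots$ is a linear combination of the functions $\sigma(s/s_l)$. For a fine grid, it differs from $s^k$ by an arbitrarily small multiple of $|s|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th3}]
Choose $T^*(\Omega)<T_0<T_1<T$, and $\rho>0$ with $T^*(\sqrt n\,\Omega_\rho)<T-T_1$. We may take $\Omega=\CC(T_0)$. It suffices to steer $\Omega$ into $\Omega_\rho$, at some time not exceeding $T_1$, by a controller as in Lemma~\ref{term}.

\emph{Item 1.} Apply Theorem~\ref{th1} with $p=1$ and horizon $T_1$. Let $\lambda(t,z)$ solve $W(t,\lambda)\lambda=z$, and put
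\[
U^0_i(t,x)=-w_i(t,\lambda)\,v_i(t)\tp\lambda,\qquad\lambda=\lambda(t,e^{-At}x).
\]
On its open domain, $U^0$ is smooth and odd in $x$, and $|U_i^0|<1$. For $x_0\in\Omega\subset\inte\CC(T_1)$, the vector $\lambda_0=\lambda(0,x_0)$ exists. Along $z(t)=W(t,\lambda_0)\lambda_0$ we have $\lambda(t,z(t))=\lambda_0$, so $x^0(t)=e^{At}z(t)$ is the closed-loop solution. Since $\|z(t)\|\le\sum_i\int_t^{T_1}\|v_i\|\dd s$, there is $T_2<T_1$ with $\|x^0(T_2)\|\le\rho/2$ for all $x_0\in\Omega$.

The graphs of these solutions over $[0,T_2]$ fill a compact subset of the domain of $U^0$. Multiply $U^0$ by a smooth cutoff with values in $[0,1]$ that is even in $x$ and equals $1$ on this subset. We may then assume that $U^0$ is smooth and compactly supported on $[0,T_2]\times\R^n$. This proves Item 1.

\emph{Item 2.} We first sample $U^0$. Let $\Omega_D$ contain all admissible trajectories from $\Omega$ on $[0,T_2]$. Divide $[0,T_2]$ into intervals of length $h\le1$, with nodes $t_k=kh$. By Lemma~\ref{ridge}, choose
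\[
\varphi_k(x)=\sum_ja_{kj}\sigma(g_{kj}\tp x)\quad\text{with}\quad\|\varphi_k(x)-U^0(t_k,x)\|\le h\|x\|\ \text{ on }\Omega_D .
\]
Let $x^h$ start at $x_0\in\Omega$ and be driven by $u^h=\sigma(\varphi_k(x^h(t_k)))$ on $[t_k,t_{k+1})$. The map $\sigma$ is $1$-Lipschitz and fixes $U^0$, and $U^0$ and $\partial_tU^0$ are $O(\|x\|)$. With constants independent of $h$ and $x_0$, Gronwall's inequality therefore gives $\|x^h(t)\|\le C\|x_0\|$. It follows that $\|u^h(t)-U^0(t,x^h(t))\|\le Ch\|x_0\|$, and a second application gives
\begin{equation}\label{e1}
\|x^h(t)-x^0(t)\|\le Ch\|x_0\|,\qquad t\in[0,T_2].
\end{equation}

Next we implement the sampled law by a linear controller with $\xi\in\R^m$. Choose $\ell$ with $\ell\tp b_1=1$, and $0<\delta<h/2$. Split $[t_k+\delta,t_k+2\delta)$ into one subinterval $I_{kj}$ for each $j$. Let $\psi_{kj}\ge0$ be smooth, with integral $1$ and compact support in the interior of $I_{kj}$. The controller is
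\begin{align*}
U&=0,&\dot\xi&=-\delta^{-2}\xi&&\text{on }[t_k,t_k+\delta),\\
U&=(g_{kj}\tp x,0,\dots,0)\tp,&\dot\xi&=-a_{kj}\big(\dot\psi_{kj}\ell\tp+\psi_{kj}\ell\tp A\big)x&&\text{on }I_{kj},\\
U&=\xi,&\dot\xi&=0&&\text{on }[t_k+2\delta,t_{k+1}).
\end{align*}
On $I_{kj}$ we have $\ell\tp(\dot x-Ax)=\sigma(g_{kj}\tp x)$. Integration by parts yields
\begin{equation}\label{xi}
\xi(t_k+2\delta)=e^{-1/\delta}\xi(t_k)+\sum_ja_{kj}\int_{I_{kj}}\psi_{kj}(t)\,\sigma(g_{kj}\tp x(t))\dd t .
\end{equation}
In this paragraph, implied constants may depend on $h$ and the $\varphi_k$, but not on $\delta$ or $x_0$. Suppose that $x(t_k)-x^h(t_k)=O(\delta\|x_0\|)$ and $\xi(t_k)=O(\|x_0\|)$, as is true for $k=0$. On $[t_k,t_k+2\delta]$ we have $\dot x=O(\|x\|)$, so $x$ and $x^h$ both move by $O(\delta\|x_0\|)$. By \eqref{xi}, $\xi(t_k+2\delta)=\varphi_k(x^h(t_k))+O(\delta\|x_0\|)$. On the rest of the sampling interval, the two inputs thus differ by $O(\delta\|x_0\|)$, and so do the two states. Induction on $k$ gives
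\begin{equation}\label{e2}
\|x(t)-x^h(t)\|\le C_h\delta\|x_0\|,\qquad t\in[0,T_2].
\end{equation}
We know that $\|x^0(t)\|\ge2a\|x_0\|$ on $[0,T_2]$ for some $a>0$. Choose first $h$ and then $\delta$ small. Then \eqref{e1} and \eqref{e2} give $\|x(t)\|\ge a\|x_0\|$ and $\|x(T_2)\|\le\rho$, as required.

\emph{Item 3.} For $n=1$, use Theorem~\ref{th2}. For $n=2$, $\varepsilon>0$ and $t\in[0,T_1]$, put
\[
g(t,c)=\sum_i\int_t^{T_1}\sqrt{(c\tp v_i)^2+\varepsilon^2\|c\|^2}\dd s+\varepsilon\big(1+(m+1)t\big)\|c\|.
\]
In $c$, this is a strictly convex norm, smooth away from $0$. For linearly independent $c,d$ we thus have $|c\tp\nabla g(t,d)|<g(t,c)$, where $\nabla$ acts on the second argument. Omitting $t$,
\begin{equation}\label{det}
\det[c,d]\,\det[\nabla g(c),\nabla g(d)]=g(c)g(d)-(c\tp\nabla g(d))(d\tp\nabla g(c))>0 .
\end{equation}
Define $d_i(t)$ by $\det[c,d_i(t)]=c\tp v_i(t)$ for all $c$, and use the linear feedback
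\[
U_i=-\eta\det[z,\nabla g(t,d_i(t))].
\]
At $z=\nabla g(t,c)$, \eqref{det} shows that $c\tp v_i\,\sigma(U_i)$ decreases to $-|c\tp v_i|$ as $\eta\to\infty$. By Dini's theorem, the convergence is uniform in $t\in[0,T_1]$ and $\|c\|=1$. For large $\eta$ we therefore have, at all such points,
\begin{equation}\label{inw}
c\tp\dot z<-\sum_i|c\tp v_i|+\varepsilon\le\partial_tg(t,c).
\end{equation}
Initially, $c\tp z(0)\le h_{T_1}(c)<g(0,c)$ for all unit $c$. Suppose that there is a first time $t$ at which $c\tp z(t)=g(t,c)$ for some unit $c$. Then $z(t)=\nabla g(t,c)$ and $c\tp\dot z\ge\partial_tg(t,c)$, which contradicts \eqref{inw}. Hence $\|z(T_1)\|\le\varepsilon(1+(m+1)T_1)$, and $x(T_1)\in\Omega_\rho$ for small $\varepsilon$.
\end{proof}

The order in Item 2 and the dimension in Item 3 are both sharp.

\begin{theorem}\label{th4}
Let $(A,B)$ be a direct sum of $m\ge1$ controllable single-input systems, each of dimension at least $3$. For every $T_0>0$, there are a finite set $\Omega$ with $T^*(\Omega)=T_0$ and a number $\varepsilon>0$ such that no linear controller of order less than $m$ solves Problem~\ref{prob} for any $T\le T_0+\varepsilon$.
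\end{theorem}

The proof is in Appendix B. For a single-input system, the least controller order that achieves every $T>T^*(\Omega)$ for every $\Omega$ is thus $0$ if $n\le2$, and $1$ if $n\ge3$.

\subsection{Static Feedback on Large Balls}

Let $\TS(\Omega)$ be the infimum of the times for which static linear feedback solves Problem~\ref{prob}. Every $T>\TS(\Omega)$ is feasible, with \eqref{est}. Indeed, a solution with settling time $T'<T$ has $x(t)\in\CC(T'-t)$, so Lemma~\ref{term} applies shortly before $T'$. By Theorem~\ref{th2},
\[
T^*(\Omega)\le\TS(\Omega)\le T^*(\sqrt n\,\Omega).
\]
The first inequality can be strict, by Theorem~\ref{th4}. We now ask whether the loss disappears on large balls.

Suppose that $A$ has eigenvalues on the imaginary axis. Let $\underline k$ and $\overline k$ be the smallest and largest sizes of their complex Jordan blocks. Let $\mathcal N\subset\R^n$ be spanned by the real and imaginary parts of the corresponding eigenvectors of $A\tp$. For $c\in\mathcal N$, each $c\tp v_i$ is a finite sum of sinusoids and constants, so $H(c)=\lim_{T\to\infty}h_T(c)/T$ exists and is a norm on $\mathcal N$. Put
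\[
\beta=\min_{c\in\mathcal N,\ \|c\|=1}H(c),\qquad
\kappa_k=\min\Big\{\int_0^1|p(s)|\dd s:\ p\text{ a polynomial},\ \deg p<k,\ p(0)=1\Big\}.
\]

\begin{theorem}\label{th5}
Let Assumption~\ref{ass} hold.
\begin{enumerate}
\item If $A$ is Hurwitz, there is $\tau=\tau(A,B)$ such that $\TS(\Omega)\le T^*(\Omega)+\tau$ for all bounded $\Omega$.
\item If $A$ is not Hurwitz, then
\[
\frac1{\beta\kappa_{\underline k}}\le\liminf_{D\to\infty}\frac{T^*(\Omega_D)}D\le\limsup_{D\to\infty}\frac{\TS(\Omega_D)}D\le\frac1{\beta\kappa_{\overline k}} .
\]
In particular, $\TS(\Omega_D)/T^*(\Omega_D)\to1$ if $\underline k=\overline k$.
\item There is a system with $n=5$, $\underline k=1$ and $\overline k=2$ for which $\liminf_{D\to\infty}\TS(\Omega_D)/T^*(\Omega_D)>1$.
\end{enumerate}
\end{theorem}

The proof is in Appendix C. Item 1 replaces the linear growth \eqref{oldlow} by logarithmic growth. The case $\underline k=\overline k$ includes all neutrally stable systems, resonant or not, and any chain of integrators with additional stable poles.

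\section{A Numerical Example}

The example in \cite{xz} is
\[
\dot x_1=x_2,\qquad\dot x_2=x_3,\qquad\dot x_3=x_4,\qquad\dot x_4=-2x_3-2x_4+u .
\]
Here $\underline k=\overline k=2$, the space $\mathcal N$ is spanned by $(0,2,2,1)\tp$, and $\beta=1/3$. The function $\psi(s)=\sign(1-\sqrt2s)$ satisfies $\int_0^1\psi\dd s=\sqrt2-1$ and $\int_0^1s\psi\dd s=0$, so $\kappa_2=\sqrt2-1$. By Theorem~\ref{th5}, both $\TS(\Omega_D)$ and $T^*(\Omega_D)$ are asymptotic to $3(1+\sqrt2)D\approx7.24D$.

We also show that $\TL(DI)\le8D+2+\pi$ for $D\ge1$. Let $y_1,y_2,\zeta$ be the initial values of $2x_1+2x_2+x_3$, $2x_2+2x_3+x_4$ and $(1+\mathrm i)x_3+x_4$. The first two of these functions form a double integrator, and on $\Omega_D$ we have $|y_1|,|y_2|\le3D$ and $|\zeta|\le\sqrt3D$. The condition $x(T)=0$ reads
\[
\int_0^Tu\dd s=-y_2,\qquad\int_0^Tsu\dd s=y_1,\qquad\int_0^Te^{(1-\mathrm i)s}u\dd s=-\zeta .
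\]
Let $L=8D+2$, $T=L+\pi$ and $\mu=\pi/(e^\pi+1)$. Define $f$ on $[0,L]$, extended by zero, and $u^{(1)}$ by
\[
f(s)=-\frac{y_2\psi(s/L)}{\kappa_2L}+\frac{4(y_1+\mu y_2)}{L^2}\sign\Big(s-\frac L2\Big),\qquad
u^{(1)}(s)=\frac{e^\pi f(s)+f(s-\pi)}{e^\pi+1}.
\]
The three moments of $u^{(1)}$ are $-y_2$, $y_1$ and $0$, and $|u^{(1)}|\le7.25D/L+13.6D/L^2<0.91$.

Let $r$ take the values $1,-2,1$ on the three thirds of $[0,3\pi/2]$, and $0$ elsewhere. Its translates by $T-2\pi$ and $T-3\pi/2$ have vanishing first two moments. Their third moments are perpendicular complex numbers of modulus at least $e^{T-2\pi}(e^\pi+1)^{3/2}/\sqrt2>32000D$. A real combination $u^{(2)}$ of these translates thus has third moment $-\zeta$ and satisfies $|u^{(2)}|<0.01$. The control $u^{(1)}+u^{(2)}$ is admissible and linear in $x(0)$, so Item 2 of Theorem~\ref{th2} gives the claim.

Table 1 compares the bounds. Its last row is the minimum time $3D+\sqrt{18D^2+8D}$ of the double integrator for $x(0)=\frac D3(0,2,2,1)\tp$.

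\begin{center}
\textbf{Table 1}: Settling-time bounds on $\Omega_D$\\[3pt]
\begin{tabular}{l|c|c|c|c}\hline\hline
$D$&1&2&3&4\\\hline
Bound $T_f(\gamma_0)$ reported in \cite{xz}&63.74&107.38&149.97&191.85\\
Sufficient for the static feedback \eqref{fb}&13.15&21.15&29.15&37.15\\
Necessary for any control&8.09&15.38&22.63&29.88\\\hline\hline
\end{tabular}
\end{center}

\section{Conclusion}

Problem~\ref{prob} is unsolvable for $T<T^*(\Omega)$, and a linear controller of order $m$ solves it for every $T>T^*(\Omega)$. This order is optimal in general. Static linear feedback attains the same threshold in the plane, loses at most a factor $\sqrt n$ in the size of $\Omega$, and is asymptotically optimal on balls when the Jordan blocks on the imaginary axis have equal size. We have not treated the endpoint $T=T^*(\Omega)$, nor computed $\TS(\Omega)$ in general. The controller of order $m$ uses fast switching and large gains, and we make no claim about its robustness.

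\section*{Appendix}

\subsection*{A: The Proof of Theorem \ref{th1}}

\textbf{\emph{Proof of Items 1 and 2}}: The function
\[
\Phi(\Lambda)=\sum_i\int_t^T\frac{\sqrt{1+\theta^2\|\Lambda\tp v_i\|^2}-1}{\theta}\dd s-\tr(\Lambda\tp R)
\]
is smooth, with gradient $W(t,\Lambda)\Lambda-R$. Its second derivative in a direction $M\neq0$ is at least
\[
\sum_i\int_t^T\theta\big(1+\theta^2\|\Lambda\tp v_i\|^2\big)^{-3/2}\|M\tp v_i\|^2\dd s,
\]
which is positive by controllability. By dominated convergence, $\Phi(aM)/a\to J_{t,T}(M)-\tr(M\tp R)$ as $a\to\infty$. If all these limits are positive, the closed convex set $\{\Phi\le0\}$ contains $0$ but no ray from $0$. It is then compact, so $\Phi$ has a minimizer, which solves \eqref{wge}. Conversely, \eqref{wge} and \eqref{wb} give, for $M\neq0$,
\[
\tr(M\tp R)=\sum_i\int_t^Tw_i\,(M\tp v_i)\tp(\Lambda\tp v_i)\dd s<J_{t,T}(M).
\]
Uniqueness follows from strict convexity, and it implies oddness. Openness and smoothness follow from the implicit function theorem.

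\textbf{\emph{Proof of Item 3}}: On $[0,T]$, each $w_i$ lies between two positive multiples of $\theta$. This gives the upper bound. Let $\|c\|=1$ and let $\delta$ be small. On $s\in[0,1]$, the function $B\tp e^{-A\tp\delta s}c$ is a polynomial of degree less than $n$, up to $O(\delta^n)$. By the Kalman rank condition, one coefficient has norm at least a constant times $\delta^{n-1}$. Hence $\int_0^\delta\|B\tp e^{-A\tp s}c\|^2\dd s$ is at least a constant times $\delta^{2n-1}$. Applying this on $[t,(t+T)/2]$ gives the lower bound for $t$ near $T$. For other $t$ it follows from continuity and $W>0$. \qed

\subsection*{B: The Proof of Theorem \ref{th4}}

Fix $T_0>0$. For $c\in\R^n$, the control $u_i=\sign(c\tp v_i)$ generates the trajectory
\[
z_c(t)=-\sum_i\int_t^{T_0}v_i\sign(c\tp v_i)\dd s .
\]

\begin{lemma}\label{obs}
Let $0<t_0<T_0$ and $1\le d\le m$. Let $\mathcal S$ be a finite set of vectors $c$ for which no $c\tp v_i$ vanishes identically. Suppose that, for every $\epsilon\in\{\pm1\}^d$,
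\begin{equation}\label{hull}
0\in\inte\conv\{z_c(t_0):\ c\in\mathcal S,\ \epsilon_ic\tp v_i(t_0)>0\text{ for }i\le d\}.
\end{equation}
Then $\Omega=\{z_c(0):c\in\mathcal S\}$ has $T^*(\Omega)=T_0$. Moreover, for some $\varepsilon>0$, no linear controller of order less than $d$ solves Problem~\ref{prob} with $T\le T_0+\varepsilon$.
\end{lemma}

\begin{proof}
We have $z_c(0)\in\CC(T_0)$ and $c\tp z_c(0)=-h_{T_0}(c)$, so $T^*(\Omega)=T_0$. Suppose that controllers of order less than $d$ exist for times $T_k\to T_0$. Necessarily $T_k\ge T_0$. Let $u^{k,c}$ and $z^{k,c}$ be the input and trajectory from $z_c(0)$. The identity $c\tp z^{k,c}(T_k)=0$ gives
\[
\sum_i\int_0^{T_0}|c\tp v_i|\,\big|\sign(c\tp v_i)-u_i^{k,c}\big|\dd s=\sum_i\int_{T_0}^{T_k}c\tp v_i\,u_i^{k,c}\dd s\to0 .
\]
Along a subsequence, $u_i^{k,c}\to\sign(c\tp v_i)$ almost everywhere and $z^{k,c}\to z_c$ uniformly on $[0,T_0]$, for all $i$ and $c$. Choose a time $t$ of pointwise convergence close to $t_0$, and then a large $k$. Since \eqref{hull} is an open condition, for every $\epsilon$ we have
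\begin{equation}\label{hull2}
0\in\inte\conv\{z^{k,c}(t):\ c\in\mathcal S,\ \epsilon_iu_i^{k,c}(t)>0\text{ for }i\le d\}.
\end{equation}
The matrix $K_2(t)$ of the $k$th controller has fewer than $d$ columns. Hence $\lambda\tp K_2(t)=0$ for some nonzero $\lambda\in\R^m$ supported on the first $d$ coordinates. Choose $\epsilon$ with $\epsilon_i\lambda_i\ge0$. Saturation preserves signs, so $\lambda\tp K_1(t)e^{At}z=\lambda\tp U>0$ at every point $z$ listed in \eqref{hull2}. This is impossible, because $0$ is a convex combination of these points.
\end{proof}

Consider first a single-input system $(A,b)$ with $n\ge3$, and write $v=v_1$ and $\chi(s)=(1,s,\dots,s^{n-1})\tp$. We claim that
\begin{equation}\label{poly}
0\in\inte\conv\Big\{\int_0^1\chi\sign p\dd s:\ p\text{ a polynomial},\ \deg p\le2,\ p(0)>0\Big\}.
\end{equation}
Otherwise some nonzero polynomial $f$ satisfies $\int_0^1f\sign p\dd s\ge0$ for all these $p$. For $0<a<1$, put $G(a)=\int_0^af\dd s-\int_a^1f\dd s$. The choice $p=a-s$ gives $G(a)\ge0$. The choice $p=(s-\delta)(s-a)$, with $\delta\downarrow0$, gives $G(a)\le0$. Thus $2f=G'=0$, a contradiction. So \eqref{poly} holds, and it already holds for finitely many polynomials $p_j=\pi_j\tp\chi$.

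Let $\Gamma_\tau$ map the basis $(-\tau A)^lb/l!$, $0\le l<n$, to the standard basis. Since $\|\Gamma_\tau\|=O(\tau^{1-n})$, we have $\Gamma_\tau e^{-A\tau s}b=\chi(s)+O(\tau)$ on $[0,1]$. Put $t_0=T_0-\tau$ and $c_j\tp=\pi_j\tp\Gamma_\tau e^{At_0}$. As $\tau\downarrow0$,
\[
c_j\tp v(t_0+\tau s)\to p_j(s),\qquad-\tau^{-1}\Gamma_\tau e^{At_0}z_{c_j}(t_0)\to\int_0^1\chi\sign p_j\dd s .
\]
For all small $\tau$, therefore, $c_j\tp v(t_0)>0$ for every $j$, and $0\in\inte\conv\{z_{c_j}(t_0)\}$.

For a direct sum, apply this to each summand with a common $\tau$. Let $\mathcal S$ consist of all vectors whose $i$th block is $\pm c_j$ for one of the vectors $c_j$ of the $i$th summand. Since $z_{-c}=-z_c$, and the convex hull of a product is the product of the convex hulls, \eqref{hull} holds with $d=m$. Lemma~\ref{obs} completes the proof. \qed

\subsection*{C: The Proof of Theorem \ref{th5}}

\textbf{\emph{Proof of Item 1}}: Since $A$ is Hurwitz, the sets $\sqrt n\,e^{AT}\CC(T)$ are bounded uniformly in $T$. They therefore lie in one set $\CC(\tau)$. Then $\sqrt n\,\CC(T)\subset e^{-AT}\CC(\tau)\subset\CC(T+\tau)$, so $T^*(\sqrt n\,\Omega)\le T^*(\Omega)+\tau$.

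\textbf{\emph{Proof of Item 2}}: We combine averaging of support functions, as in \cite{fo}, with aiming at an ellipsoidal tube, as in \cite{kv}.

\emph{Scaling.} The real Jordan form gives $\R^n=X_{\mathrm s}\oplus X_{\mathrm c}$, where $X_{\mathrm s}$ is the stable subspace and $X_{\mathrm c}=X_0\oplus\dots\oplus X_{\overline k-1}$. On $X_{\mathrm c}$ we have $A=S+N$, where $SN=NS$, $e^{St}$ is bounded, $SX_j\subset X_j$, and $NX_j=X_{j+1}$ with $X_{\overline k}=0$. The map $N^j:X_0\to X_j$ is bijective for $j<\underline k$. Extend $N$ by zero on $X_{\mathrm s}$, and let $\Pi_j$ be the projection onto $X_j$ in this decomposition. The range of $\Pi_0\tp$ is $\mathcal N$. For large $L$, put
\[
\Delta_L=\sum_jL^{-j-1}\Pi_j,\qquad y(s)=\Delta_Lz(Ls).
\]
Since $L\Delta_LN=N\Delta_L$, we have, uniformly for bounded $s$,
\[
y'=\sum_i\tilde v_iu_i,\qquad\tilde v_i(s)=L\Delta_Lv_i(Ls)=e^{-Ns}\Pi_0v_i(Ls)+O(1/L).
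\]
The functions $\Pi_0v_i$ are bounded. Let $H_s(c)=H(\Pi_0\tp e^{-N\tp s}c)$. If continuous curves $c_L$ converge uniformly to $c$ as $L\to\infty$, then
\begin{equation}\label{avg}
\sum_i\int_a^b|c_L(s)\tp\tilde v_i(s)|\dd s\to\int_a^bH_s(c(s))\dd s .
\end{equation}
To see this, approximate $\Pi_0\tp e^{-N\tp s}c(s)$ by step functions with values in $\mathcal N$, and use the definition of $H$.

\emph{Lower bound.} Let the unit vector $c_0\in\mathcal N$ attain $\beta$, and let $p$ attain $\kappa_{\underline k}$. By the bijectivity of the $N^j$, there is a $c$ with $c\tp e^{-Ns}\Pi_0=p(s)c_0\tp$. Take $L=T^*(\Omega_D)$, which tends to infinity with $D$. Since $Dc_0\in\CC(L)$, \eqref{avg} gives
\[
\frac DL\big(1+O(1/L)\big)=c\tp\Delta_LDc_0\le\sum_i\int_0^1|c\tp\tilde v_i|\dd s\to\beta\kappa_{\underline k}.
\]

\emph{Upper bound.} Now let $\kappa=\kappa_{\overline k}$ and $L=D/(\beta\kappa)$. By the Hahn--Banach theorem, there is $\psi$ with $|\psi|\le1$ and $\int_0^1p\psi\dd s=\kappa p(0)$ whenever $\deg p<\overline k$. For $\varepsilon>0$, put
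\[
M(s)=\beta\int_s^1\psi(r)e^{-Nr}\Pi_0\dd r,\qquad Q=(MM\tp+\varepsilon^2I)^{-1},\qquad c=Qy,\qquad V=y\tp Qy .
\]
Then $M(0)=\beta\kappa\Pi_0$ and $M(1)=0$. For $x(0)\in\Omega_D$ we have $y(0)=M(0)x(0)/D+O(1/L)$. Since $M\tp QM\le I$, it follows that $V(0)\le1+O(1/L)$.

For $t=Ls\in[0,L]$, apply the static linear feedback $U_i=-L\tilde v_i\tp Qy$. We have $\|M\tp c\|\le\sqrt V$, $\|(M')\tp c\|\le H_s(c)$, and $a\sigma(La)\ge|a|-1/L$ for real $a$. Hence
\[
V'=-2c\tp M'M\tp c+2c\tp y'\le2H_s(c)\sqrt V-2\sum_i|c\tp\tilde v_i|+2m/L .
\]
The curves $y$ are uniformly bounded and uniformly Lipschitz, so every sequence of them with $D\to\infty$ has a uniformly convergent subsequence. Integrate the last inequality and use \eqref{avg}. Any limit curve satisfies $V(0)\le1$ and $V'\le2H_s(c)(\sqrt V-1)$ almost everywhere. Thus $V\le1$, and $\|y(1)\|\le\varepsilon$ for the limit curve. Consequently $\|y(1)\|\le2\varepsilon$ for all $x(0)\in\Omega_D$ once $D$ is large.

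Fix $\delta>0$. For $c\in X_{\mathrm c}\setminus\{0\}$ we have $\int_1^{1+\delta}H_s(c)\dd s>0$, because the spaces $N^jX_0$ span $X_{\mathrm c}$. By \eqref{avg}, the increments of $y$ produced by admissible controls on $[1,1+\delta]$ contain, for large $L$, a fixed ball of $X_{\mathrm c}$ about $0$. Choose $\varepsilon$ so that $2\sqrt n\,\varepsilon$ is less than its radius. Then $\sqrt n\,x(L)$ can be steered into $X_{\mathrm s}$ in time $\delta L$. The point reached is bounded independently of $D$, since the inputs are bounded and the stable part of $x(0)$ decays exponentially in $L$. Thus $\sqrt n\,x(L)\in\CC(\delta L+\tau)$, with $\tau$ independent of $D$. Lemma~\ref{term} gives $\TS(\Omega_D)\le(1+\delta)L+\tau$ for large $D$, and $\delta$ is arbitrary.

\textbf{\emph{Proof of Item 3}}: Let $g_1,\dots,g_m\in\R^3$ be the vertices of $m/4$ independently and uniformly rotated regular tetrahedra inscribed in the sphere of radius $\sqrt3$. Write $\langle\cdot\rangle$ for the average over $i$. Then $\langle g\rangle=0$ and $\langle gg\tp\rangle=I$. Almost surely, any three of the $g_i$ are linearly independent, and the $g_i$ become equidistributed as $m\to\infty$. Fix such a sequence and consider
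\[
\dot x_1=q,\qquad\dot q=\langle u\rangle,\qquad\dot r=\langle ug\rangle,\qquad x=(x_1,q,r)\in\R\times\R\times\R^3 .
\]
This system is controllable, its Jordan blocks have sizes $2,1,1,1$, and $v_i(s)=(-s,1,g_i)/m$. For $0<a\le a_*=\sqrt2-1$, let
\[
E_a=\{(0,q,r):\ (1+1/a)q^2+\|r\|^2\le1-a\}.
\]

\emph{Step 1: $E_a\subset\CC(1)$ for large $m$ and $a$ close to $a_*$.} If $\int_0^1u_i\dd s=y_i\in[-1,1]$, then $\int_0^1su_i\dd s$ can take any value between $\frac14(1+y_i)^2-\frac12$ and $\frac12-\frac14(1-y_i)^2$. Hence
\begin{equation}\label{lens}
|y_i|\le1,\quad\langle y^2\rangle+2|\langle y\rangle|\le1\quad\Longrightarrow\quad(0,\langle y\rangle,\langle yg\rangle)\in\CC(1).
\end{equation}
Since $2|q|\le q^2/a+a$, the set $E_a$ lies in the lens $\{x_1=0,\ q^2+2|q|+\|r\|^2\le1\}$. Points of the lens with $|q|\ge q_1=(\sqrt3-1)/2$ satisfy $|q|+\sqrt3\|r\|\le1$. They belong to $\CC(1)$, by \eqref{lens} with $y_i=q+g_i\tp r$.

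For the remaining part, take a unit vector $e\in\R^3$ and $y_i=f(g_i\tp e/\sqrt3)$, where $f(s)$ is one of
\[
\min\{1,(11+27s)/32\},\qquad\min\{1,(1+4s)/3\},\qquad\sign s .
\]
As $m\to\infty$, the argument of $f$ becomes uniformly distributed on $[-1,1]$, and $\langle y^2\rangle+2|\langle y\rangle|\to1$. After multiplying $y$ by a factor tending to $1$, \eqref{lens} gives points of $\CC(1)$ that tend to $\pm(0,q,\sqrt3\rho e)$, where, respectively,
\[
(q,\rho)=\big(\tfrac13,\tfrac{22}{81}\big),\qquad\big(\tfrac14,\tfrac38\big),\qquad\big(0,\tfrac12\big).
\]
Join the lens point $(q,\rho)=(q_1,q_1/\sqrt3)$ and these three points in this order. The three segments lie on lines $\rho+\mu q=\omega$ with
\[
(\mu,\omega)=(1.8438\ldots,\,0.8862\ldots),\qquad\big(\tfrac{67}{54},\tfrac{37}{54}\big),\qquad\big(\tfrac12,\tfrac12\big).
\]
The maximum of $\|r\|/\sqrt3+\mu|q|$ on $E_{a_*}$ is $\big(a_*^2\mu^2+(1-a_*)/3\big)^{1/2}$. In the three cases it is less than $0.883$, $0.678$ and $0.489$, and so less than $\omega$. Within the hyperplane $x_1=0$, the compact set $E_{a_*}\cap\{|q|\le q_1\}$ therefore lies in the interior of the convex hull of the two caps of the lens and the limit points above. Finitely many of these points suffice, so the inclusion persists for large $m$ and $a$ close to $a_*$. This proves Step 1. Fix such an $m\ge8$ and such an $a\in(q_1,a_*)$.

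\emph{Step 2: $T^*(E_a)=1<\TS(E_a)$.} Let $T_0=1$ and $t_0=(1+a)/2$. For $\|r\|^2=1-2a-a^2$, put $c(r)=(1,t_0,r/2)$. Then $c(r)\tp v_i(s)=(s_i-s)/m$, where $s_i=t_0+g_i\tp r/2\in[0,1]$. Integration gives $z_{c(r)}(0)=-(0,a,r)\in E_a$. We claim that
\[
0\in\inte\conv\{z_c(t_0):\ c=\pm c(r)\text{ for some such }r,\ c\tp v_1(t_0)>0\}.
\]
Otherwise $k\tp z\ge0$ on this set for some $k\neq0$. Approaching the circle $g_1\tp r=0$ from both sides, we find that on this circle
\[
0=-k\tp z_{c(r)}(t_0)=\text{const}+2\sum_{i\ge2}\int_{t_0}^{\max\{t_0,s_i\}}k\tp v_i(s)\dd s .
\]
Fix $i\ge2$ and a point of the circle at which $g_i\tp r$ changes sign. Any three of the $g_j$ are independent, so all other terms are analytic along the circle near this point. The $i$th term is then analytic too. It vanishes on one side, hence on both, so the affine function $k\tp v_i(s)$ vanishes identically. As this holds for every $i\ge2$, we get $k=0$, and the claim is proved. Finitely many vectors $c$ suffice in the claim, so Lemma~\ref{obs} with $d=1$ and Step 1 give Step 2.

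\emph{Step 3.} Rescale the coordinates so that $\{x_1^2+(1+1/a)q^2+\|r\|^2\le1-a\}$ is the unit ball. Dividing $(t,x_1,q,r)$ by $(D,D^2,D,D)$ preserves the system and the class of static linear feedback. It turns $\Omega_D$ into a set that contains $E_a$ and lies within $O(1/D)$ of it. Since $E_a\subset\inte\CC(T)$ for $T>1$, we obtain $T^*(\Omega_D)/D\to1$, whereas $\TS(\Omega_D)/D\ge\TS(E_a)>1$. \qed

\end{document}
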